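# Regularity of standing waves in the gradient theory of phase transitions in periodic media

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a scalar phase transition model in dimension $N\ge3$, with smooth periodic heterogeneities on the scale of the transition layer. For almost every normal, the profile of the transition is shown to be $C^\infty$ if and only if the mobility times the Hessian of the homogenized surface tension is positive definite. No smallness of the heterogeneities is assumed. Consequently, at almost every point of the boundary of the Wulff shape, either the mobility vanishes or the profile is smooth.

## 1. Introduction

The Van der Waals–Cahn–Hilliard theory describes the interface between two phases as a layer of small width $\varepsilon$. If the material has periodic heterogeneities of the same size, the rescaled free energy is
$$\mathcal F_\varepsilon(u;\Omega):=\int_\Omega\Big[\frac1\varepsilon W\Big(\frac x\varepsilon,u\Big)+\varepsilon|\nabla u|^2\Big]dx .$$
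For homogeneous $W$, the $\Gamma$-limit is a multiple of the perimeter, determined by a one-dimensional optimal profile (Modica [14]). In the periodic case, Cristoferi, Fonseca, Hagerty and Popovici [5] obtained an anisotropic surface tension $\sigma(\nu)$, given by a cell problem that is no longer one-dimensional. Heterogeneous gradient terms had been treated in [2].

The role of the optimal profile is taken over by a *pulsating standing wave*. It solves a degenerate elliptic equation with small divisors, and its regularity is a basic obstacle in the study of the gradient flow. Barles and Souganidis [4] derived an anisotropic curvature flow from the Allen–Cahn equation, assuming a smooth family of such waves. Morfe [15], working with a heterogeneous gradient term, constructed monotone weak solutions and asked whether they are smooth. He showed that they can be discontinuous. In laminar media, for directions crossing the layers, he proved smoothness and the *Einstein relation*
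$$\text{normal velocity}=-\mu(\nu)\operatorname{tr}\big(D^2\sigma(\nu)\,\mathrm{II}\big),\tag{1.1}$$
where $\mu$ is the mobility and $\mathrm{II}$ is the second fundamental form. Feldman and Morfe [8] found media in which the plane-like minimizers leave gaps in every direction. For the flow with heterogeneities much finer than $\varepsilon$, see [6].

Thus smoothness cannot hold in general. The question is whether it holds in the directions where (1.1) is a parabolic equation. We prove that it does, for almost every direction, in every smooth medium of dimension $N\ge3$.

Apart from laminar media, the smoothness results known to us for problems of this type come from KAM theory. They start from a nearly homogeneous medium or a very accurate approximate solution (Moser [16]; see also [17]), or from a solution with several derivatives (see [18]). Here we start from one derivative in $L^2$. The closest precedent in spirit is the work of Avila and Krikorian [3], who upgraded $L^2$ conjugacies to smooth ones for linear one-frequency cocycles.

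### 1.1. Statement of the main result

Let $W:\mathbb R^N\times\mathbb R\to[0,\infty)$ satisfy:

- (H0) $W(\cdot,u)$ is $\mathbb Z^N$-periodic;
- (H1) $W$ is of class $C^\infty$;
- (H2) $W(x,u)=0$ if and only if $u=\pm1$;
- (H3) $W_{uu}(x,\pm1)>0$;
- (H4) $|u|^q/C-C\le W(x,u)\le C(1+|u|^q)$ for some $C>0$ and $q\ge2$.

Set $f:=W_u/2$, $n:=N-1$ and $X:=\mathbb R\times\mathbb T^N$, with points $(s,y)$. For $\nu\in\mathbb S^{N-1}$ let $D:=\nu\partial_s+\nabla_y$.

**Definition 1.1.** A *standing wave* in the direction $\nu$ is a continuous function $U:X\to[-1,1]$, nondecreasing in $s$ and tending to $\pm1$ as $s\to\pm\infty$, such that
$$D\cdot DU=f(y,U)$$
in the sense of distributions. The *mobility* is
$$\mu(\nu):=\Big(2\inf_U\int_X|\partial_sU|^2\Big)^{-1},$$
where the infimum is over all standing waves. We set $\mu(\nu):=0$ if none has $\partial_sU\in L^2(X)$.

This is the coefficient that appears in (1.1). Requiring continuity does not affect it. Indeed, if a monotone weak solution has $\partial_sU\in L^2$, then the equi-Lipschitz functions $x\mapsto U(x\cdot\nu+\theta,x)$ depend continuously on $\theta$ in $L^2_{\rm loc}$.

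The $1$-homogeneous extension of $\sigma$ is convex, so it is twice differentiable at almost every $\nu$.

**Theorem 1.2.** *Let $N\ge3$ and assume (H0)–(H4). For almost every $\nu\in\mathbb S^{N-1}$ the following are equivalent:*

1. *$\mu(\nu)D^2\sigma(\nu)$ is positive definite on $\nu^\perp$;*
2. *there is a standing wave $U\in C^\infty(X)$ in the direction $\nu$.*

*In this case $\partial_sU>0$. More precisely, these assertions hold for every $\nu$ that is admissible (Definition 2.2) and at which $\sigma$ is twice differentiable.*

Let $\mathcal K:=\{z:z\cdot p\le\sigma(p)\text{ for all }p\}$ be the Wulff shape.

**Corollary 1.3.** *Under the same assumptions, at $\mathcal H^{N-1}$-almost every point of $\partial\mathcal K$ the outer normal $\nu$ either has $\mu(\nu)=0$ or carries a $C^\infty$ standing wave.*

**Remark 1.4.** We do not prove convergence of the gradient flow, and the method does not cover $N=2$. Roughly, the $L^2$ bound makes the nonlinear interaction between two phases at distance $t$ negligible over lengths $t^{-1/2}$. A hyperplane needs a length $t^{-1/n}$ to become $t$-dense in $\mathbb T^N$. Hence $N=3$ is the borderline case.

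The proof is organized as follows. Section 3 contains an integral estimate in which the cubic terms cancel. Section 4 relates $D^2\sigma$ to the effective conductivity of the degenerate weight $|\partial_sU|^2$. Section 5 derives compactness from the positivity of that conductivity. In Section 6 we compare an arbitrary plane-like solution with a typical one, and obtain a minimum principle at all large scales. This gives lower bounds for the difference quotients of $U$. Upper bounds follow in Section 7, and smoothness in Section 8.

## 2. Preliminaries

We write $x=x'+x_\nu\nu$ with $x'\in\nu^\perp$. Balls $B_R(x')$ are taken in $\nu^\perp$, and $B\times I:=\{x:x'\in B,\ x_\nu\in I\}$. A *dyadic* number is an integer power of $2$. Constants may depend on $W$, $\nu$ and $U$.

### 2.1. The $\Gamma$-limit

**Theorem 2.1** ([5]). *The functionals $\mathcal F_\varepsilon$ $\Gamma$-converge in $L^1$ to $\int_{\partial^*\{u=-1\}}\sigma(\nu)\,d\mathcal H^n$, defined on $BV(\Omega;\{\pm1\})$. The $1$-homogeneous extension of $\sigma$ is convex, and*
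$$\sigma(\nu)=\lim_{T\to\infty}T^{-n}\inf\mathcal F_1(u;TQ).$$
*The infimum is over unit cubes $Q$ centered at $0$ with two faces orthogonal to $\nu$, and over $u$ equal on $\partial(TQ)$ to a fixed mollification of $\operatorname{sign}(x\cdot\nu)$.*

### 2.2. Leaves

The restriction of a function $G$ on $X$ to the *leaf* $\omega\in\mathbb T^N$ is
$$G^\omega(x):=G(x\cdot\nu,\omega+x),\qquad x\in\mathbb R^N.$$
Then $(DG)^\omega=\nabla G^\omega$. A standing wave satisfies $\Delta U^\omega=f(\omega+x,U^\omega)$ on almost every leaf, hence by continuity on every leaf. With $S_\theta G(s,y):=G(s+\theta,y)$ we have
$$\int_{\mathbb T^N}\int_{B\times I}G^\omega\,dx\,d\omega=|B|\int_{I\times\mathbb T^N}G,\tag{2.1}$$
$$G^{\omega+x_0'-\theta\nu}(x)=(S_\theta G)^\omega(x+x_0'-\theta\nu).\tag{2.2}$$

Suppose $\nu$ is not parallel to an integer vector. Then every leaf is dense in $X$, and $\nu^\perp$ acts ergodically on $\mathbb T^N$. By the ergodic theorem [11, Chapter 7], if $G\in L^1(\mathbb T^N)$, then for almost every $\omega$ we have $G(\omega+r\,\cdot)\rightharpoonup\int G$ in $L^1_{\rm loc}(\nu^\perp)$ as $r\to\infty$. For $G\in L^1(X)$ we apply this to $\omega\mapsto\int_{\mathbb R}G^\omega(t\nu)\,dt$.

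### 2.3. Admissible directions

**Definition 2.2.** The direction $\nu$ is *admissible* if the following hold, with $k$ ranging over $\mathbb Z^N\setminus\{0\}$.

- (D1) For every $\tau>1/n$ we have $\inf_k|k|^\tau|k'|>0$.
- (D2) There are $p>1$ and radii $r_i\ge1$, with $r_{i+1}\ge2r_i$, such that
$$\inf_{i,k}\big(r_i|k'|+r_i^{-2}|k|\big)>0,\qquad \sum_{i<I}(r_{i+1}/r_i)^p=O(I).$$

If $N\ge4$, then (D1) with $\tau=1/2$ gives (D2) with $r_i=2^i$, and we always use these radii.

We say that $(R,h)$ *covers* if every point of $\mathbb T^N$ has the form $x'-\theta\nu$ with $|x'|\le R$ and $0\le\theta\le h$. By the flatness theorem [13], a convex body without integer points admits $k\ne0$ such that the oscillation of $k\cdot x$ on it is at most $c_N$. So for $R\ge h$, the pair $(R,h)$ covers whenever $R|k'|+h|k|>c_N$ for all $k\neq0$. For admissible $\nu$ it follows that
$$(h^{-\tau},h)\text{ covers if }\tau>1/n\text{ and }h\text{ is small}.\tag{2.3}$$
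It also follows that there are $K\ge1$ and dyadic $h_i\in[4Kr_i^{-2},8Kr_i^{-2})$ such that, for large $i$,
$$(Kr_i,h_i/4)\text{ covers}.\tag{2.4}$$

**Lemma 2.3.** *Almost every $\nu$ is admissible.*

*Proof.* The set of $\nu$ with $|k'|\le|k|^{-\tau}$ has measure at most $C|k|^{-n(1+\tau)}$. The Borel–Cantelli lemma gives (D1). It remains to prove (D2) for $N=3$, for which we use the method of [7, 12].

By symmetry, take $\nu$ parallel to $(-\alpha,1)$, with $\alpha$ uniformly distributed in $[0,1]^2$. For a large integer $T$ let $g:=\operatorname{diag}(T,T,T^{-2})$, and let $u_\beta(\bar v,v_3):=(\bar v+v_3\beta,v_3)$. Write $\alpha=\sum_{j\ge1}T^{-3(j-1)}\beta_j$, where the $\beta_j$ are independent and uniform in $T^{-3}\{0,\dots,T^3-1\}^2$. Define lattices
$$\Gamma_0:=\mathbb Z^3,\qquad \Gamma_j:=gu_{\beta_j}\Gamma_{j-1}.$$
Since $gu_\beta g^{-1}=u_{T^3\beta}$, we have $g^ju_\alpha\mathbb Z^3=u_\beta\Gamma_j$ for some $\beta\in[0,1]^2$. Thus the length $\lambda(\Gamma_j)$ of a shortest nonzero vector is comparable to $\inf_k(T^j|k'|+T^{-2j}|k|)$.

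Put $a(\Gamma):=\lambda(\Gamma)^{-3/2}$ and $b(\Gamma):=\lambda(\Gamma^*)^{-3/4}$, where $\Gamma^*$ is the dual lattice. For every $v\neq0$,
$$\int_{[0,1]^2}|\bar v+v_3\beta|^{-3/2}d\beta\le C|v|^{-3/2},\qquad \int_{[0,1]^2}|v_3-\beta\cdot\bar v|^{-3/4}d\beta\le C|v|^{-3/4}.$$
Hence, on average over $\beta$, the map $gu_\beta$ multiplies $|v|^{-3/2}$ by at most $CT^{-3/2}$, and its inverse transpose does the same to $|v|^{-3/4}$. This remains true for the discrete average, because $gu_{\beta+T^{-3}\beta'}=u_{\beta'}gu_\beta$.

If a shortest vector of $gu_\beta\Gamma$ is not the image of a fixed shortest vector of $\Gamma$, up to sign, then $\Gamma$ contains two independent vectors of length at most $C_T\lambda(\Gamma)$. Their cross product lies in $\Gamma^*$, so $a(\Gamma)\le C_Tb(\Gamma)$. The corresponding alternative for $\Gamma^*$ gives $b(\Gamma)\le C_Ta(\Gamma)^{1/4}$. Therefore, given $\Gamma_{j-1}=\Gamma$,
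$$\mathbb E\,a(\Gamma_j)\le CT^{-3/2}a(\Gamma)+C_Tb(\Gamma),\qquad \mathbb E\,b(\Gamma_j)\le CT^{-3/2}b(\Gamma)+C_Ta(\Gamma)^{1/4}.$$
Choose $T$ large, then $\eta$ small, and then $F_0$ large. The function $F:=\eta a+b$ satisfies $\mathbb EF(\Gamma_j)\le T^{-4/3}F(\Gamma)$ whenever $F(\Gamma)\ge F_0$.

Let $j_i$ be the successive times at which $F<F_0$. Conditionally on the past, $\mathbb P(j_{i+1}-j_i>l)\le C_TT^{-4l/3}$. So these gaps are dominated by independent copies of a variable $m$ with $\mathbb E\,T^{5m/4}<\infty$. The strong law of large numbers gives (D2) with $r_i=T^{j_i}$ and $p=5/4$. ∎

## 3. Preliminary technical results

Let $\nu$ be admissible and let $U$ be a standing wave. For $0<t\le1$ set
$$w_t:=\frac{S_tU-U}{t},\qquad w:=\partial_sU,\qquad V:=f_u(y,U).$$
Square brackets denote divided differences of $f$ in the variable $u$. By Dini's theorem, $U\to\pm1$ uniformly. By (H3) we can therefore fix $L\ge1$ and $c_0>0$ such that $V\ge c_0$ for $|s|\ge L-1$.

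**Lemma 3.1.** *We have:*

*(i) $w_t>0$ and $|D\log w_t|\le C$;*

*(ii) $\sup_Xw_t\le C\sup_{\{s=0\}}w_t$.*

*If $w\in L^2(X)$, then also:*

*(iii) on almost every leaf, $w_t\to w$ in $C^1_{\rm loc}$ as $t\to0$, with $w>0$ and $\Delta w=Vw$;*

*(iv) $t\|w_t\|_\infty^2\to0$ as $t\to0$.*

*Proof.* On each leaf $\Delta w_t=f[U,S_tU]\,w_t$, and the coefficient is bounded. If $w_t$ vanished at a point, it would vanish on a leaf, and hence on $X$. This is impossible. Harnack's inequality and the gradient estimate now give (i). The maximum principle for bounded solutions in $\{|x_\nu|>L\}$, together with (i), gives (ii).

If $w\in L^2$, then $w_t\to w$ almost everywhere. By (i) and elliptic estimates, on almost every leaf the convergence holds in $C^1_{\rm loc}$, and the limit is either positive or identically zero. The set of leaves where it is zero is invariant. It is null by ergodicity, since $\int_Xw=2$.

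Finally, by (i) and Jensen's inequality, $t\,w_t(s,y)^2\le C\int_Ew^2$, where
$$E=\{(s+\theta+x\cdot\nu,\,y+x):0<\theta<t,\ |x|<1/2\}.$$
Since $|E|\le t$, this proves (iv). ∎

For the rest of this section assume $M:=\int_Xw^2<\infty$. The next estimate is an integrated, finite difference form of a Schwarzian derivative computation. Herman [10] used the Schwarzian derivative in a related way for invariant curves of twist maps.

**Lemma 3.2.** *The function $\ell_t:=\log(w_{t/2}/w_t)$ satisfies*
$$\int_Xw_t^2|D\ell_t|^2\le Ct^2\|w_t\|_\infty^2=o(t).\tag{3.1}$$

*Proof.* Let $U_j:=S_{jt/2}U$, $b:=U_1-U_0$, $a:=U_2-U_1$ and $\ell:=\log(a/b)$. The equations for $a$ and $b$ give
$$D\cdot(ab\,D\ell)=D\cdot(b\,Da-a\,Db)=ab(a+b)\,f[U_0,U_1,U_2].$$
We multiply this by
$$G(\ell):=\frac{a^3-b^3}{ab(a+b)}=2\sinh\ell-\tanh(\ell/2)$$
and integrate by parts. This is allowed because all terms are bounded by $C(a^2+b^2)\in L^1$. Since $G'\ge\cosh$,
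$$\frac12\int_X(a^2+b^2)|D\ell|^2\le\int_X(b^3-a^3)f[U_0,U_1,U_2].$$
Translate the term containing $b^3$ by $t/2$ in $s$. The right-hand side becomes
$$\int_Xa^3\big(f[U_1,U_2,U_3]-f[U_0,U_1,U_2]\big)\le C\int_Xa^3(U_3-U_0)\le C\int_Xb^4 .$$
It remains to note that $tw_t=a+b$, that $|D\ell_t|\le|D\ell|$, and that $\int b^4\le t^4\|w_t\|_\infty^2M$. ∎

For dyadic $h$ define
$$\zeta_h:=\Big(1-10\sup_{t\le h\text{ dyadic}}\big|\log(w_t/w)\big|\Big)_+ .$$
On almost every leaf these functions are equi-Lipschitz and tend to $1$ as $h\to0$.

**Lemma 3.3.** *The function*
$$e_h:=\mathbf 1_{\{\zeta_h>0\}}\,w^2\big(|D\zeta_h|^2+|D(w_h/w)|^2+h^2w^2\big)$$
*satisfies $\int_Xe_h=o(h)$.*

*Proof.* Where $\zeta_h>0$, we have $1/2\le w_t/w\le2$ for all dyadic $t\le h$. Moreover $D\log(w/w_t)=\sum_{t'\le t}D\ell_{t'}$, with dyadic $t'$. Hence
$$\sqrt{e_h}\le C\sum_{t\le h}w_t|D\ell_t|+2h\|w_h\|_\infty w .$$
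By (3.1) and Lemma 3.1(iv), the $L^2$ norm of the right-hand side is $o(\sqrt h)$. ∎

## 4. Properties of the function $\sigma$

Lemmas 4.1 and 4.2 hold for every $\nu$. For $p\neq0$ set
$$\mathcal T_p(\widetilde U):=\int_X|(p\,\partial_s+\nabla_y)\widetilde U|^2+W(y,\widetilde U).$$
The first lemma is the analogue, for $\mathcal F_\varepsilon$, of Morfe's variational principle [15].

**Lemma 4.1.** *If $\widetilde U:X\to[-1,1]$ is continuous and tends uniformly to $\pm1$ as $s\to\pm\infty$, then $\sigma(p)\le\mathcal T_p(\widetilde U)$. If $U$ is a standing wave, then $\sigma(\nu)=\mathcal T_\nu(U)$.*

*Proof.* Let $Q$ be a unit cube centered at $0$ with two faces orthogonal to $p$. The average over $\omega\in[0,1]^N$ of the energy of $\widetilde U(p\cdot(x-\omega),x)$ in $\omega+TQ$ is at most $T^n\mathcal T_p(\widetilde U)/|p|$. Choose $\omega$ with at most average energy and rescale by $T$. The liminf inequality of Theorem 2.1 gives the first claim.

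Next let $u_\theta(x):=U(x\cdot\nu+\theta,x)$, and let $v$ minimize $\mathcal F_1$ in a cube with boundary values $u_\theta$. By truncation and the strong maximum principle, $|v|<1$. Slide the solutions $u_{\theta'}$ towards $v$ from $\theta'=\pm\infty$. The strong maximum principle gives $v=u_\theta$, so $u_\theta$ is a minimizer.

A competitor in the cell formula can be joined to $u_\theta$ in $(T+2)Q\setminus TQ$ at cost $o(T^n)$, uniformly for $|\theta|\le\sqrt N$. Thus $\mathcal F_1(u_\theta;TQ)\le T^n\sigma(\nu)+o(T^n)$. Taking $\theta=-\omega\cdot\nu$ and averaging over $\omega$, we get $\mathcal T_\nu(U)\le\sigma(\nu)$. ∎

If $w\in L^2$, define the symmetric matrix $A$ by
$$A\xi\cdot\xi:=\inf_{\psi\in C_c^\infty(X)}\int_Xw^2|\xi-D\psi|^2 .$$

**Lemma 4.2.** *If $M=\int_X w^2<\infty$, then*
$$\sigma(\nu+\xi)+\sigma(\nu-\xi)-2\sigma(\nu)\le2M|\xi|^2\quad\text{for }|\xi|<1.\tag{4.1}$$
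*If $\sigma$ is twice differentiable at $\nu$, then $D^2\sigma(\nu)\le2A$.*

*Proof.* Given $\psi$ and small $t$, define $\widetilde U_t$ by $\widetilde U_t(s+t\psi(s,y),y)=U(s,y)$. Put $\eta:=\xi-D\psi$. A change of variables gives
$$\mathcal T_{\nu+t\xi}(\widetilde U_t)=\int_X(1+t\psi_s)\big(|DU|^2+W\big)+2tw\,DU\cdot\eta+\frac{t^2w^2|\eta|^2}{1+t\psi_s}.$$
Add the formulas for $t$ and $-t$, apply Lemma 4.1, and let $t\to0$. This gives the second claim. The choice $\psi=0$, $t=1$ gives (4.1). ∎

**Lemma 4.3.** *Let $\nu$ be admissible and let $U$ be a smooth standing wave. Then $w>0$ and $w\in L^2$. Moreover, there are $z\in\mathbb R^N$ and $c>0$ such that*
$$\sigma(\nu)=z\cdot\nu,\qquad\sigma(p)\ge z\cdot p+c|p-\nu|^2\quad\text{for }|p|=1.$$

*Proof.* Positivity follows as in Lemma 3.1(i). By Lemma 3.1(ii), $w$ is bounded. Since $\int w=2$, it lies in $L^2$.

Define $P$ by $P(y,U(s,y))=DU(s,y)$ and $P(y,\pm1)=0$. It is continuous, and $\operatorname{div}_yP+P\cdot P_u=f$ for $|u|<1$. So $\Psi(y,u):=2\int_{-1}^uP(y,u')\,du'$ satisfies $\operatorname{div}_y\Psi=W-|P|^2$. Mollifying $\Psi$ in $y$, we obtain for $v\in H^1$ with $|v|\le1$
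$$W(x,v)+|\nabla v|^2=|\nabla v-P(x,v)|^2+\operatorname{div}\big[\Psi(x,v)\big].$$
The field $\Psi(\cdot,1)$ is periodic and divergence free. Let $z$ be its mean. Suppose that the boundary values of $v$ approach $\pm1$ as $x\cdot p\to\pm\infty$. Then the last term contributes $T^nz\cdot p+o(T^n)$ in a cube $TQ$ oriented by $p$. For $v=u_\theta$ and $p=\nu$ the square vanishes, so $\sigma(\nu)=\mathcal T_\nu(U)=z\cdot\nu$.

Now let $v$ be a competitor for $\sigma(p)$, truncated to $[-1,1]$. Solve $U(s,x)=v(x)$ for $s\in[-\infty,\infty]$, and let $\varsigma(x)$ be the truncation of $s$ to $[-1,1]$. Where $|\varsigma|<1$ we have $\nabla v-P=w(\nabla\varsigma-\nu)$. Also,
$$|\nabla\varsigma-\nu|^2\ge|\nabla\varsigma-\nu|^2-|\nabla\varsigma-p|^2=2(p-\nu)\cdot\nabla\varsigma.$$
Hence $|\nabla v-P|^2\ge c\,(p-\nu)\cdot\nabla\varsigma$ almost everywhere. We conclude because $\int_{TQ}\nabla\varsigma=2T^np+o(T^n)$ and $2(p-\nu)\cdot p=|p-\nu|^2$. ∎

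By Lemmas 2.3, 4.2 and 4.3, Theorem 1.2 reduces to the following statement. Its hypotheses are in force throughout Sections 5–8.

**Theorem 4.4.** *Let $N\ge3$ and let $\nu$ be admissible. Let $U$ be a standing wave such that $w\in L^2(X)$ and $A$ is positive definite on $\nu^\perp$. Then $U\in C^\infty(X)$.*

*Proof of Corollary 1.3.* The points of $\partial\mathcal K$ with normal $\nu$ form the subdifferential $\partial\sigma(\nu)$. By (4.1) and convexity, $\sigma$ is differentiable on $E_j:=\{\mu>1/j\}$, and $\nabla\sigma$ is Lipschitz there. Extend it to a Lipschitz map on the sphere. At almost every point of $E_j$, the differential of the extension is $D^2\sigma|_{\nu^\perp}$. By the area formula, null subsets of $E_j$ have $\mathcal H^n$-null image, and so does the set where this differential is singular. Theorem 1.2 applies at all remaining points of $E_j$. ∎

## 5. Compactness

We work on one leaf $\omega$ and omit the superscript. Given $r_k\to\infty$ and $\chi\in C_c^\infty(\nu^\perp)$, set
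$$\|G\|_k^2:=r_k^{2-n}\int_{\mathbb R^N}w^2|G|^2dx,\qquad\chi_k(x):=\chi(x'/r_k).$$

**Proposition 5.1.** *The following holds on almost every leaf, for every sequence $r_k\to\infty$. Let $\varphi_k:\mathbb R^N\to\mathbb R$ be equibounded and equi-Lipschitz, with $\sup_k\|\chi_k\nabla\varphi_k\|_k<\infty$ for every $\chi$. Then, up to a subsequence, $F_k(x'):=\varphi_k(r_kx')$ converges in $L^1_{\rm loc}(\nu^\perp)$ to some $F\in H^1_{\rm loc}$, and*
$$\int\chi^2|\nabla F|^2\le C\liminf_k\|\chi_k\nabla\varphi_k\|_k^2,\qquad \|\varphi_k\nabla\chi_k\|_k^2\to M\int F^2|\nabla\chi|^2.\tag{5.1}$$

*Proof. Step 1: fluxes.* In $L^2(w^2\,ds\,dy;\mathbb R^N)$, let $\Pi$ be the projection onto the orthogonal complement of $\{D\psi:\psi\in C_c^\infty(X)\}$. For $\xi\in\mathbb R^N$, the field $J=w^2\Pi\xi$ satisfies
$$J/w\in L^2,\qquad J\in L^1,\qquad D\cdot J=0,\qquad\int_XJ=A\xi.$$
Fix an orthonormal basis $\mathbf e_1,\dots,\mathbf e_n$ of $\nu^\perp$. As $A$ is positive definite there, we can choose such fields $J^i$ whose tangential parts $(J^i)'$ have integral $\mathbf e_i$. They are divergence free on almost every leaf. Below, the ergodic theorem is applied to a fixed countable family of functions.

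*Step 2: local constancy.* Let $G$ be $w^2$ or $|J^i|$. We claim that for all $R$ and $l$,
$$\sup_{|y'|\le l}\ r_k^{-n}\int_{B_{Rr_k}\times\mathbb R}G(x)\,|\varphi_k(x)-\varphi_k(x'+y')|\,dx\to0.\tag{5.2}$$
By the ergodic theorem, the region where $G>j$ or $|x_\nu|>j$ contributes little when $j$ is large. It therefore suffices to show that the mean of $|\nabla\varphi_k|$ over $B_{2Rr_k}\times(-j,j)$ tends to zero. The part where $w\ge\delta$ contributes $O(1/(\delta r_k))$. The part where $w<\delta$ has asymptotic density tending to zero with $\delta$. This proves (5.2).

*Step 3: strong convergence.* Denote integration in $x_\nu$ by a bar, and let $\varrho_l$ be a mollifier on $\nu^\perp$ at scale $l$. Then
$$\operatorname{div}\overline{\varphi_k(J^i)'}=\overline{J^i\cdot\nabla\varphi_k}.$$
Consequently $\partial_iF_k=\operatorname{div}E_k^i+G_k^i$, where
$$E_k^i:=F_k\mathbf e_i-\big(\varrho_l*\overline{\varphi_k(J^i)'}\big)(r_k\,\cdot),\qquad G_k^i:=r_k\big(\varrho_l*\overline{J^i\cdot\nabla\varphi_k}\big)(r_k\,\cdot).$$
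By (5.2), for fixed $l$,
$$E^i_k=F_k\,\big(\mathbf e_i-\varrho_l*\overline{(J^i)'}\big)(r_k\,\cdot)+o(1)\quad\text{in }L^1_{\rm loc}.$$
By the mean ergodic theorem, the spatial mean of $|\mathbf e_i-\varrho_l*\overline{(J^i)'}|$ tends to zero as $l\to\infty$. So we can let $l=l_k\to\infty$ slowly enough that $l_k/r_k\to0$ and $E_k^i\to0$ in $L^1_{\rm loc}$. By the Cauchy–Schwarz inequality, $G_k^i$ is bounded in $L^1_{\rm loc}$.

We now argue as in Allard's strong constancy lemma [1]. Let $\Phi$ be the fundamental solution of the Laplacian on $\nu^\perp$. Then
$$\chi F_k=\sum_i\partial_i\Phi*\operatorname{div}(\chi E_k^i)+\sum_i\partial_i\Phi*\widetilde G^i_k,$$
where the $\widetilde G_k^i$ are bounded in $L^1$ and have fixed compact support. The first sum tends to zero in measure, by the weak $(1,1)$ Calderón–Zygmund estimate. The second is precompact in $L^1_{\rm loc}$. As $F_k$ is bounded, a subsequence converges in $L^1_{\rm loc}$ to some $F$.

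For $\eta\in C_c^\infty(\nu^\perp)$ we then have
$$|\langle\partial_iF,\chi\eta\rangle|=\lim_k r_k^{1-n}\Big|\int\chi_k\eta_k\,J^i\cdot\nabla\varphi_k\Big|\le C\|\eta\|_{L^2}\liminf_k\|\chi_k\nabla\varphi_k\|_k .$$
This is the first part of (5.1). The second follows from (5.2) and the weak $L^1$ convergence of $\overline{w^2}(r_k\,\cdot)$ to $M$. ∎

## 6. Lower bound

The next lemma holds on *every* leaf, and for arbitrarily small $t$.

**Lemma 6.1.** *There is $C_0$ such that, for every $\Lambda\ge2$, the following holds for all $i\ge i_0(\Lambda)$. Let $\omega\in\mathbb T^N$ and $0<t\le h_i/2$. Let $B'\subset B$ be balls with radii in $[r_i,\Lambda r_i]$, and denote by $m(B)$ the median of $\log w_t^\omega$ on $B$. Then:*

*(a) $|\log w_t^\omega-m(B)|\le C_0$ on at least three quarters of $B$;*

*(b) $m(B')\ge m(B)-C_0$;*

*(c) $m(B')\le m(B)+C_0$, if $n=2$ or if the ratio of the radii is at most $2$;*

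*(d) $|m(B)|\le C_0$, if $t=h_i/2$.*

*Proof.* Take any sequence of data $(i_k,\omega_k,t_k,B_k',B_k)$ with $i_k\to\infty$. It suffices to prove (a)–(d) along a subsequence, with $C_0$ independent of $\Lambda$ and of the sequence. We may assume that $B_k$ is centered at $0$. We write $r_k$, $h_k$, $\zeta_k$ for $r_{i_k}$, $h_{i_k}$, $\zeta_{h_{i_k}}$.

*Step 1: a reference leaf.* Since $r_k^2h_k\le8K$, we can use (2.1) and Lemma 3.3. After passing to a subsequence, on almost every leaf and for every $R$,
$$r_k^{2-n}\int_{B_{Rr_k}\times\mathbb R}e_{h_k}\,dx\to0,\qquad\zeta_k(r_k\,\cdot)\to1\ \text{ in }L^1(B_R).\tag{6.1}$$
Fix such a leaf $\omega$ on which Lemma 3.1(iii), Proposition 5.1 and the ergodic theorem also apply. By (2.4), $\omega_k=\omega+x_k'-\theta_k\nu$ with $|x_k'|\le Kr_k$ and $0\le\theta_k\le h_k/4$. Set
$$u_\theta:=(S_\theta U)^\omega,\qquad d_k:=\frac{u_{\theta_k+t_k}-u_{\theta_k}}{t_k},\qquad g_k:=\log\frac{d_k}{w}-c_k .$$
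The constant $c_k$ is chosen so that $g_k$ has median zero on $B_{r_k}$. By (2.2) and Lemma 3.1(i),
$$\log w_{t_k}^{\omega_k}(x')=(g_k+c_k+\log w)(x'+x_k')+o(1).\tag{6.2}$$

*Step 2: a Caccioppoli inequality.* We drop the index $k$ where convenient. Let
$$v:=\frac{w_h}{w},\qquad v_1:=\frac{u_{\theta_k}-u_0}{hw},\qquad v_2:=\frac{u_{\theta_k+t_k}-u_0}{hw},\qquad\mathcal L:=w^{-2}\operatorname{div}(w^2\nabla\,\cdot\,).$$
On $\{\zeta_k>0\}$ we have $0\le v_j\le v$ and $1/2\le v\le2$. Put $\kappa:=\frac12f_{uu}(\omega+x,u_0)hw$. On that set, Taylor's formula gives
$$\mathcal Lv=\kappa v^2+O(h^2w^2),\qquad\mathcal Lv_j=\kappa v_j^2+O(h^2w^2),$$
$$\mathcal Lg_k+|\nabla g_k|^2=\kappa(v_1+v_2)+O(h^2w^2).$$
We have no useful direct bound on $\kappa$, so we eliminate it by means of the first equation:
$$\mathcal Lv_j=\frac{v_j^2}{v^2}\mathcal Lv+O(h^2w^2),\qquad \mathcal Lg_k+|\nabla g_k|^2=\frac{v_1+v_2}{v^2}\mathcal Lv+O(h^2w^2).\tag{6.3}$$

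Let $\psi:=\zeta_k\chi_k$. By (6.1),
$$\|\chi_k\nabla\zeta_k\|_k+\|\psi\nabla v\|_k+\|\psi hw\|_k\to0,\qquad\limsup_k\|\nabla\psi\|_k^2\le M\int|\nabla\chi|^2.$$
All gradients below are bounded on the support of $\psi$, where $w^2$ is integrable. So we may integrate by parts. Multiplying the first equation in (6.3) by $w^2\psi^2v_j$, we get
$$\|\psi\nabla v_j\|_k^2\le C\big(\|\nabla\psi\|_k+\|\psi\nabla v\|_k\big)\|\psi\nabla v_j\|_k+o(1).$$
Hence $\|\psi\nabla v_j\|_k$ is bounded.

Next multiply the second equation by $w^2\psi^2H(g_k)$, where $H$ is bounded and Lipschitz. After integrating by parts, every term on the right contains a factor $\|\psi\nabla v\|_k$ or $\|\psi hw\|_k$. Thus
$$r_k^{2-n}\int w^2\Big[\psi^2(H-H')(g_k)|\nabla g_k|^2-2\psi H(g_k)\nabla\psi\cdot\nabla g_k\Big]=o(1)\big(1+\|\psi\nabla g_k\|_k\big).$$
Choose first $H=1$. Then choose $H=H_\lambda:=\min\{(\lambda-\cdot)_+,1\}$, for which $H-H'\ge\mathbf 1_{(-\infty,\lambda)}$. We obtain
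$$\limsup_k\|\psi\nabla g_k\|_k^2\le4M\int|\nabla\chi|^2,\tag{6.4}$$
$$\limsup_k\|\psi\mathbf 1_{\{g_k<\lambda\}}\nabla g_k\|_k\le2\limsup_k\|\zeta_kH_\lambda(g_k)\nabla\chi_k\|_k.\tag{6.5}$$

*Step 3: the limit.* By (6.4), Proposition 5.1 applies to $\zeta_kT(g_k)$ for every bounded Lipschitz function $T$. Take $T=\arctan$. Along a subsequence, $g_k(r_k\,\cdot)$ then converges almost everywhere to some $g:\nu^\perp\to[-\infty,\infty]$ with median zero on $B_1$.

By (5.1), (6.4) and Poincaré's inequality, the truncations of $g$ are bounded in $H^1_{\rm loc}$. So $g\in H^1_{\rm loc}$. Using also (6.5), we get for all $\chi$ and $\lambda$
$$\int\chi^2|\nabla g|^2\le C\int|\nabla\chi|^2,\qquad\int_{\{g<\lambda\}}\chi^2|\nabla g|^2\le C\int(\lambda-g)_+^2|\nabla\chi|^2.\tag{6.6}$$
Here $C$ depends only on $A$ and $M$.

Let $g_B$ denote the mean of $g$ on $B$. The first inequality gives $\int_B|g-g_B|^2\le C|B|$ for every ball. If $n=2$, logarithmic cutoffs show that $g$ is constant. The second inequality says that $-g$ belongs to the De Giorgi class of subsolutions. Hence [9, Chapter 7]
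$$\operatorname*{ess\,sup}_B\,(\lambda-g)_+^2\le \frac C{|B|}\int_{2B}(\lambda-g)_+^2 .$$
Taking $\lambda=g_{2B}$, we find $g\ge g_B-C$ almost everywhere in $B$. Therefore the means of $g$ satisfy the inequalities (b) and (c).

*Step 4: conclusion.* Translate the balls $B_k'$ and $B_k$ by $x_k'$ and rescale them by $r_k$. We may assume that they converge. On either limit ball $B$, we have $|g-g_B|\le C$ outside a tenth of $B$. By the ergodic theorem, for large $k$ also $|\log w(r_k\,\cdot)|\le C$ outside a tenth of $B$.

By (6.2), $\log w^{\omega_k}_{t_k}$ is thus within $C$ of $c_k+g_B$ on three quarters of the corresponding original ball. This proves (a), (b) and (c).

If $t_k=h/2$, monotonicity gives
$$w_{h/2}-\tfrac12w_{h/4}\le d_k\le2w_h.$$
So $|g_k+c_k|\le2$ wherever $\zeta_k>0$, and (d) follows. ∎

**Proposition 6.2.** *Let $\gamma>0$. On every bounded slab $\{|s|\le L'\}$ we have*
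$$w_t\ge c\,t^\gamma\quad\text{for }0<t\le1,\tag{6.7}$$
*with $c=c(\gamma,L')>0$. If $n=2$, then also $\|w_t\|_\infty\le C_\gamma t^{-\gamma}$. If $n\ge3$, there is $\varkappa>0$ such that, on every leaf,*
$$w_t(y')\ge c\,\rho^{-\varkappa}w_t(x')\quad\text{for }|x'-y'|\le\rho,\quad1\le\rho\le t^{-1/2}.\tag{6.8}$$

*Proof.* Fix a leaf and a large $\Lambda$. Take $t=h_I/2$, and put $m_i:=m(B_{r_i})$ for $i_0\le i\le I$, where $i_0=i_0(\Lambda^2)$. By Lemma 6.1(d) and Lemma 3.1(i),
$$|m_I|\le C_0,\qquad|m_{i_0}-\log w_t(0)|\le C_\Lambda.$$

Call the step from $i$ to $i+1$ *long* if $r_{i+1}/r_i>\Lambda$. By (b) and (c), two balls of radius $r_i$ with centers at distance at most $r_i$ have medians differing by at most $2C_0$. Hence, by (a), the set
$$E:=\{|\log w_t-m_i|\le Cr_{i+1}/r_i\}$$
fills three quarters of each ball of radius $r_i$ contained in $B_{r_{i+1}}$. Average over these balls. For a long step we find that $E$ fills more than half of $B_{r_{i+1}}$, so $|m_{i+1}-m_i|\le Cr_{i+1}/r_i$. By (D2), the number of long steps and their total contribution are both at most $C\Lambda^{1-p}I$.

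Group the other steps into consecutive blocks with total ratio in $[\Lambda,\Lambda^2]$. We allow one shorter block before each long step, and one at the end. Apply (b) once to each block. Since $I\le\log_2r_I$,
$$\log w_t(0)\ge-C\Big(\frac1{\log\Lambda}+\Lambda^{1-p}\Big)\log r_I-C_\Lambda .$$
If $n=2$, then (c) gives the corresponding upper bound.

As $\Lambda$ is arbitrary, this proves the first two claims on $\{s=0\}$ for $t=h_I/2$. They extend to all $t$, because $tw_t$ increases with $t$ and $h_{I-1}/h_I\le CI^2$. They extend to the stated sets by Lemma 3.1(i) and (ii).

If $n\ge3$, then $r_i=2^i$. Apply (b) and (c) to the balls of radii $2^i\le\rho$ around $x'$ and $y'$, and to a bounded chain of the largest ones joining them. This gives $|\log w_t(x')-\log w_t(y')|\le C\log(2\rho)$, which is (6.8). ∎

## 7. Upper bound

Let $\Sigma_\rho(x'):=B_\rho(x')\times(-L-1,L+1)$, and let $\bar\phi$ be the mean of a function $\phi$ over $\Sigma_{3R}(0)$, where $R\ge1$. For $|x'|\le R$, Poincaré's inequality on nested convex sets gives
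$$\int_{\Sigma_1(x')}|\phi-\bar\phi|\le C\sum_{1\le\rho\le8R\text{ dyadic}}\rho^{1-n/2}\,\|\nabla\phi\|_{L^2(\Sigma_\rho(x')\cap\Sigma_{3R}(0))}.\tag{7.1}$$
If $\phi$ is Lipschitz and the right-hand side is at most $\epsilon\le1$, then $|\phi-\bar\phi|\le C\epsilon^{1/(N+1)}$ on $\Sigma_1(x')$. Here $C$ depends on the Lipschitz constant.

**Proposition 7.1.** *For every $\eta>0$ we have $\|w_t\|_\infty\le C_\eta t^{-\eta}$.*

*Proof.* We may assume $n\ge3$. Fix an integer $j\ge1$ and let $\phi:=w_{2^{-j}t}/w_t\le2^j$. On the leaves, $\phi$ is Lipschitz uniformly in $t$. It tends to $1$ almost everywhere as $t\to0$. By (3.1), $\int_Xw_t^2|D\phi|^2\le t$ for small $t$.

Let $R:=t^{-\tau}$ with $1/n<\tau<1/2$. By (2.1) and dominated convergence, there is a leaf, depending on $t$, on which
$$\int_{\Sigma_{3R}(0)}w_t^2|\nabla\phi|^2\le Ct^{1-n\tau},\qquad\bar\phi=1+o(1).$$
Suppose that $|x'|\le R$ and $w_t(x')\ge t^{-\eta}$. By (6.7) and (6.8),
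$$w_t\ge c\max\{t^\gamma,\ t^{-\eta}\rho^{-\varkappa}\}\quad\text{on }\Sigma_\rho(x').$$
Split the sum in (7.1) at $\rho=t^{-\eta/(2\varkappa)}$. It is at most
$$Ct^{(1-n\tau)/2}\big(t^{\eta/2}+t^{\eta/(4\varkappa)-\gamma}\big).$$
This tends to zero if $\gamma$ and $n\tau-1$ are chosen small. So $\phi(x')\le2$ for small $t$. Consequently, at every point of $B_R$,
$$w_{2^{-j}t}\le\max\{2\|w_t\|_\infty,\ 2^jt^{-\eta}\}.$$

Put $t':=2^{-j-1}t$. By (2.3), $(R,t')$ covers for small $t$. Also $S_\theta w_{t'}\le2w_{2t'}$ for $0\le\theta\le t'$. By (2.2) and Lemma 3.1,
$$\|w_{t'}\|_\infty\le C_*\max\{\|w_t\|_\infty,\ 2^jt^{-\eta}\},$$
with $C_*$ independent of $j$. Choose $j$ so that $C_*\le2^{(j+1)\eta}$, and iterate. ∎

## 8. Smoothness of $U$

**Proposition 8.1.** *The function $w$ is continuous, positive and bounded. There is $\alpha\in(0,1)$ such that $\|S_hw-w\|_\infty\le C|h|^\alpha$.*

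*Proof.* We use (6.7) and Proposition 7.1 with exponent $\gamma=1/100$. By (3.1),
$$\int_{\{|s|<L+1\}}|D\ell_t|^2\le Ct^{2-4\gamma}.$$
Let $R:=t^{-3/(2n)}$. By (2.1), on some leaf
$$\int_{\Sigma_{3R}(0)}|\nabla\ell_t|^2\le Ct^{1/2-4\gamma}.$$
Since $n\ge2$, (7.1) gives $|\ell_t-\bar\ell_t|\le Ct^\delta$ on $\Sigma_R(0)$, for some $\delta\in(0,1/5)$.

For $0\le\theta\le t^{5/4}$, the identity
$$S_\theta w_t-w_t=\frac\theta t\,(S_tw_\theta-w_\theta)\tag{8.1}$$
shows that $|S_\theta\ell_t-\ell_t|\le Ct^{1/4-3\gamma}$ on $\{|s|\le L+1\}$. By (2.3), $(R,t^{5/4})$ covers. So (2.2) gives $|\ell_t-\bar\ell_t|\le Ct^\delta$ on all of $\{|s|\le L\}$.

Let $\chi\in C_c^\infty(-L,L)$ be nonnegative and nonzero. Then $\int_X\chi w_t=\int_X\chi w+O(t)$. As $w_{t/2}=e^{\ell_t}w_t$, this forces $|\bar\ell_t|\le Ct^\delta$. Summing over dyadic $t$, we see that $\log w_t$ converges uniformly on the slab, at rate $t^\delta$.

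The number $L$ may be enlarged, so $w$ is continuous and positive on $X$. It is bounded by Lemma 3.1(ii). By (8.1), on the slab $|S_hw-w|\le C(t^\delta+h/t)$, and we take $t\approx\sqrt h$. Outside the slab, apply the maximum principle to
$$(\Delta-V)(S_hw-w)=(S_hV-V)S_hw=O(h).\qquad∎$$

From now on $\|\cdot\|$ is the norm of $L^2(X)$, and $P_\lambda$ is the projection onto the $s$-frequencies of modulus larger than $\lambda$. Since $D\cdot Dw=Vw$ and $D\log w$ is bounded, for $\phi,D\phi\in L^2$ we have
$$\mathcal Q(\phi):=\int_X|D\phi|^2+V\phi^2=\int_Xw^2|D(\phi/w)|^2.$$
This form of the linearized operator is also the basis of [16].

**Lemma 8.2.** *If $\tau>1/n$ and $\lambda$ is large, then*
$$\|\phi\|\le C\Big(\lambda^\tau\mathcal Q(\phi)^{1/2}+\|P_\lambda\phi\|+\Big|\int_X\phi w\Big|\Big).$$

*Proof.* Let $\psi:=\phi/w$ and $h:=\epsilon/\lambda$. Regard $\psi^\omega(s\nu)$ as a function of $(s,\omega)\in(-L,L)\times\mathbb T^N$. Its $s$-derivative is $\nu\cdot D\psi$. By (2.2) and (2.3), any translation in $\omega$ is the composition of a translation along the leaves, of length at most $2h^{-\tau}$, with a shift $S_\theta$, $0\le\theta\le h$.

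Average over all translations in $\omega$ and use Poincaré's inequality in $s$. By Proposition 8.1, there is a constant $c$ such that
$$\|\psi-c\|_{L^2(|s|<L)}\le Ch^{-\tau}\mathcal Q(\phi)^{1/2}+C\sup_{0\le\theta\le h}\|S_\theta\phi-\phi\|+Ch^\alpha\|\phi\|.$$
Set $\tilde\phi:=\phi-cw$. Then $\mathcal Q(\tilde\phi)=\mathcal Q(\phi)$. Since $V\ge c_0$ outside the slab,
$$c_0\|\tilde\phi\|^2\le\mathcal Q(\phi)+C\|\psi-c\|^2_{L^2(|s|<L)}.$$
Moreover,
$$M|c|\le\Big|\int_X\phi w\Big|+C\|\tilde\phi\|,\qquad\|S_\theta\phi-\phi\|\le\epsilon\|\phi\|+2\|P_\lambda\phi\|.$$
Fix $\epsilon$ small and absorb the multiples of $\|\phi\|$. ∎

*Proof of Theorem 4.4.* For small $h>0$ let $\mathsf d:=S_h-S_{-h}$ and $\mathsf m:=(S_h+S_{-h})/2$. We have the Leibniz rule
$$\mathsf d^k(FG)=\sum_{j=0}^k\binom kj\,(\mathsf d^j\mathsf m^{k-j}F)\,(\mathsf d^{k-j}\mathsf m^jG).\tag{8.2}$$
Let $\mathcal B^\beta$ be the Besov space of all $G\in L^2(X)$ with $\|P_\lambda G\|=O(\lambda^{-\beta})$. Equivalently, $\|\mathsf d^kG\|=O(h^\beta)$ for one, and then every, integer $k>\beta$.

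By Proposition 8.1 and $w\in L^1$, we have $w\in\mathcal B^{\alpha/2}$. Suppose that $w\in\mathcal B^\beta$ for some $\beta\ge\alpha/2$. We show that $\beta$ can be increased by a fixed amount. Fix an even integer $k>2\beta+4$.

*Step 1: compositions.* Let $G=G(y,U)$, where $G(y,u)$ is any smooth function. We claim that
$$\|\mathsf d^jG\|\le Ch^{1+\beta}\ \text{ for }j>k/2,\qquad\|\mathsf d^k(Gw)-G\,\mathsf d^kw\|\le Ch^{1+\beta}.\tag{8.3}$$
Suppose that all such products $Gw$ lie in $\mathcal B^{\beta'}$, with $0\le\beta'\le\beta$. This is true for $\beta'=0$. Since $\partial_sG=G_uw$, the first estimate holds with $\beta'$ in place of $\beta$. So does the second, by (8.2) and the bound $\|S_hG-G\|_\infty\le Ch$. Hence all products $Gw$ lie in $\mathcal B^{\min\{\beta,\beta'+1\}}$. Finitely many iterations prove (8.3), and show that $Gw\in\mathcal B^\beta$.

*Step 2: the energy of a difference.* Let $\phi:=\mathsf d^kw$. We claim that
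$$\mathcal Q(\phi)=\int_X\phi\,\big(V\phi-\mathsf d^k(Vw)\big)\le Ch^{1+\alpha+2\beta}.\tag{8.4}$$
The function $\partial_sV=f_{uu}w$ is uniformly $\alpha$-Hölder in $s$. Therefore $\mathsf m^kV-V$ and $\mathsf d^jV$, $j\ge2$, are $O(h^{1+\alpha})$ in $L^\infty$. Expand $\mathsf d^k(Vw)$ by (8.2).

- The term $j=0$, combined with $V\phi$, and the terms $2\le j\le k/2$ are bounded by these $L^\infty$ estimates.
- For $k/2<j<k$, use (8.3) and $\|\mathsf dw\|_\infty\le Ch^\alpha$.
- For $j=1$, put $\psi:=\mathsf d^{k-1}w$. Then $\phi\,\mathsf m\psi=\frac12\mathsf d(\psi^2)$, and summation by parts gives
$$\int_X(\mathsf d\,\mathsf m^{k-1}V)\,\phi\,\mathsf m\psi=-\frac12\int_X(\mathsf d^2\mathsf m^{k-1}V)\,\psi^2=O(h^{1+\alpha+2\beta}).$$

For $j=k$ we use the following observation. Let $a$ be bounded and $\alpha$-Hölder in $s$, and suppose that $\|Z\|_{L^1}+h\|\partial_sZ\|_{L^1}\le Ch^{2+2\beta}$. Mollifying $a$ at scale $h$, we find $\int a\,\partial_sZ=O(h^{1+\alpha+2\beta})$.

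Apply this with $a=\mathsf m^kw$ and $Z=\mathsf d^kV\,\mathsf d^kU$, and then use (8.3). Up to errors $O(h^{1+\alpha+2\beta})$,
$$\int_Xa\,\mathsf d^kV\,\mathsf d^kw=-\int_Xa\,\mathsf d^kU\,\mathsf d^k(f_{uu}w)=-\frac12\int_Xaf_{uu}\,\partial_s(\mathsf d^kU)^2 .$$
The observation applies to the last integral as well. This proves (8.4).

*Step 3: the gain.* Since $n\ge2$, we can choose $\tau>1/n$ and $\eta\in(0,1)$ such that
$$\delta:=\frac{1+\alpha}2-\tau(1+\eta)>0.$$
We have $|\int\phi w|=\|\mathsf d^{k/2}w\|^2\le Ch^{2\beta}$. By (8.4) and Lemma 8.2 with $\lambda=h^{-1-\eta}$,
$$\|\mathsf d^kw\|\le C\big(h^{\beta+\delta}+h^{(1+\eta)\beta}+h^{2\beta}\big).$$
Thus $\beta$ can be increased by $\min\{\delta,\eta\alpha/2\}$. By iteration, all $s$-derivatives of $w$ lie in $L^2(X)$.

Finally, consider $u(\theta,x):=U(x\cdot\nu+\theta,x)$. All its $\theta$-derivatives are in $L^2_{\rm loc}$. All its $x$-derivatives are bounded, by elliptic regularity. After localization, the Fourier transform shows that $u\in H^j_{\rm loc}$ for every $j$. Hence $U\in C^\infty(X)$. This proves Theorem 4.4, and with it Theorem 1.2. ∎
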